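\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\IX}{\mathfrak m_X}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bPhi}{\overline\Phi}

\title[Von Mises condition for Gaussian infima]{The von Mises condition for the infimum of a Gaussian process: a sharp entropy test}
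\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the hazard rate of $\IX=\inf_{t\in\T}X(t)$ at high levels, where $X$ is a continuous centred Gaussian process on a compact metric space. D\c{e}bicki, Hashorva and Novikov proved the von Mises condition for $\IX$ in the full-contact regime and asked when it holds in general. We prove it, with the same hazard asymptotics, for every contact set, provided that the covering numbers of $X$ satisfy $\int_0^1(\log N(\eps))^{3/2}d\eps<\infty$. This test is exact: every entropy bound with a divergent integral admits a process with a single contact point and a smooth density for which the condition fails. With the exponent $k-1/2$ in place of $3/2$, the tail is $k$ times continuously differentiable on $(0,\infty)$ and we find the asymptotics of these derivatives. In particular, H\"older continuous Gaussian fields are covered for every $k$.
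\end{abstract}

\maketitle

\section{Introduction}

Consider a centred Gaussian process (GP) $X(t),t\in\T$, whose paths are continuous on a nonempty compact metric space $\T$, and write
\[
 \IX=\inf_{t\in\T}X(t),\qquad p(u)=\Pp\{\IX>u\}.
\]
For a probability measure $\mu$ on $\T$ put $X_\mu=\int X\,d\mu$. Let $\mu_*$ be an \emph{optimal measure}, that is, a minimiser of $\Var X_\mu$. Our standing assumption is
\[
 \sigma_*^2:=\Var X_{\mu_*}>0,
\]
which is equivalent to $p(u)>0$ for all $u$ \cite[Lemma~2.2]{HN}. A probability measure $\mu$ is optimal if and only if $\Cov(X(t),X_\mu)\ge\Var X_\mu$ for all $t$, and equality then holds on its support \cite[Theorem~3.1]{HN}. Hence
\begin{equation}\label{reg}
 X(t)=m(t)X_{\mu_*}+Z_*(t),\qquad
 m(t):=\frac{\Cov(X(t),X_{\mu_*})}{\sigma_*^2}\ge1,
\end{equation}
where $Z_*$ is independent of $X_{\mu_*}$ and $\int Z_*\,d\mu_*=0$. The \emph{contact set} $E=\{m=1\}$ contains the support of $\mu_*$. The case $E=\T$ is known as the \emph{full-contact regime}.

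The high-level behaviour of $\IX$ was analysed for smooth processes in \cite{CS} and for some non-smooth ones in \cite{WCS}. Hashorva and Novikov \cite{HN} used the log-concavity of $p$ to show that the law of $\IX$ always lies in the Gumbel max-domain of attraction. Let $f$ be the right derivative of $1-p$, and let
\[
 h(u)=\frac{f(u)}{p(u)},\qquad a(u)=\frac1{h(u)}
\]
be the hazard rate and its reciprocal. The stronger \emph{von Mises condition} requires $a$ to be eventually differentiable, with
\begin{equation}\label{vm}
 \lim_{u\to\infty}a'(u)=0.
\end{equation}
D\c{e}bicki, Hashorva and Novikov \cite[Theorem~2.1]{DHN} proved that in the full-contact regime $f$ is smooth and, as $u\to\infty$,
\begin{align}
 h(u)&=\frac u{\sigma_*^2}+o(1),& a(u)&=\frac{\sigma_*^2}u+o(u^{-2}),\label{first}\\
 h'(u)&=\frac1{\sigma_*^2}+o(1),& a'(u)&\sim-\frac{\sigma_*^2}{u^2}.\label{second}
\end{align}
Their argument uses that $\IX$ then has an independent Gaussian summand. They posed the following question (Q1 in \cite{DHN}), and left it open in particular for finite contact sets.

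\medskip
\textbf{Q.} \textit{Which assumptions guarantee \eqref{vm} when $E\ne\T$?}
\medskip

A first obstacle is that $f'$ has to exist. Tsirelson \cite{Ts} showed that the density of a Gaussian supremum is continuous apart from at most countably many jumps, and irregular densities of Gaussian norms were constructed in \cite{RT}. Further derivatives are available under specific assumptions, for instance for nondegenerate processes with smooth paths \cite{AW} and for fractional Brownian motion \cite{LN}. For finite index sets, Nazarov's inequality \cite{Na} bounds the density in terms of the logarithm of the number of points. Related bounds for higher derivatives of Gaussian measures of polytopes appear in \cite{FKLZ,CCKK}.

We answer the question in terms of metric entropy. Let $d(s,t)^2=\Var(X(s)-X(t))$, and let $N(\eps)$ be the least number of sets of $d$-diameter at most $\eps$ that cover $\T$. The results are the following.
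\begin{enumerate}
\item The relations \eqref{first} need no assumption beyond $\sigma_*^2>0$.
\item The relations \eqref{second}, and hence \eqref{vm}, hold for every contact set if
\begin{equation}\label{test}
 \int_0^1(\log N(\eps))^{3/2}\,d\eps<\infty,
\end{equation}
and there is an analogous statement for derivatives of any order. They also hold whenever the constants belong to the reproducing kernel Hilbert space of $X$, a case that contains the full-contact regime.
\item The von Mises condition is false in general, and no weaker entropy bound can replace \eqref{test}. It is not implied by the dominated-contact hypothesis of \cite{DHN} either.
\end{enumerate}

Section~\ref{s:pos} states the positive results and Section~\ref{s:neg} the counterexamples. Section~\ref{s:proofs} contains the proofs. Two lemmas of classical type, from convex geometry and approximation theory, are proved in the Appendix.

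\section{Arbitrary Contact Sets}\label{s:pos}

We begin with the part of the full-contact theorem that is always true.

\begin{proposition}\label{p:first}
If $\sigma_*^2>0$, then $p$ is locally Lipschitz and \eqref{first} holds.
\end{proposition}

Let $\mathcal H$ be the reproducing kernel Hilbert space of $X$, and denote the correction to the leading Gaussian exponent by
\[
 \psi(u):=\log p(u)+\frac{u^2}{2\sigma_*^2}.
\]
Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $\sigma_*^2>0$ and let $k\ge2$ be an integer. Assume one of the conditions
\begin{enumerate}
\item[(i)] $\displaystyle\int_0^1(\log N(\eps))^{k-1/2}\,d\eps<\infty$;
\item[(ii)] the constant function $1$ belongs to $\mathcal H$.
\end{enumerate}
Then $p\in C^k(0,\infty)$ and
\begin{equation}\label{concl}
 \lim_{u\to\infty}\psi^{(i)}(u)=0,\qquad i=1,\dots,k.
\end{equation}
In particular, \eqref{second} and the von Mises condition \eqref{vm} hold. Under {\rm(ii)} the density $f$ is positive and real analytic on $\R$.
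\end{theorem}

Since $m\in\mathcal H$, full contact implies (ii), so Theorem~\ref{t:main} contains \cite[Theorem~2.1]{DHN}. Condition (i) involves neither the optimal measure nor the contact set, and it allows arbitrarily degenerate covariances.

\begin{corollary}\label{c:holder}
Let $\T\subset\R^D$ be compact and $\sigma_*^2>0$.
\begin{enumerate}
\item[(a)] If $d(s,t)\le c\,\bigl|\log\|s-t\|\bigr|^{-\gamma}$ for some $\gamma>3/2$ and all small $\|s-t\|$, then \eqref{second} holds.
\item[(b)] If $d(s,t)\le c\|s-t\|^\beta$ for some $\beta>0$, then $p\in C^\infty(0,\infty)$, \eqref{second} holds, and for every $i\ge1$
\[
 p^{(i)}(u)\sim\Bigl(-\frac u{\sigma_*^2}\Bigr)^ip(u),\qquad u\to\infty.
\]
\end{enumerate}
\end{corollary}

Indeed, $\log N(\eps)=O(\eps^{-1/\gamma})$ in (a) and $\log N(\eps)=O(\log(1/\eps))$ in (b). The last formula follows from \eqref{concl} by differentiating $p=e^{\psi}e^{-u^2/(2\sigma_*^2)}$.

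\begin{example}
Part {\rm(b)} covers all the numbered examples of \cite{DHN}, with dominated, passive or critical contacts, and it turns their tail asymptotics into density asymptotics. For instance, let $X(t)=B(t)/t^\alpha$ on $[t_0,1]$, where $B$ is a standard Brownian motion, $0<t_0<1$ and $\alpha>1$. The tail found in \cite[Section~3.2]{DHN} gives
\[
 f(u)\sim\frac{2(\alpha-1)}{2\alpha-1}\,\frac{e^{-u^2/2}}{\sqrt{2\pi}},\qquad u\to\infty.
\]
\end{example}

\begin{remark}
Under {\rm(i)} the half-line $(0,\infty)$ cannot be replaced by $\R$. If $Y$ is standard normal, the density of $\min(Y,2Y)$ jumps at zero.
\end{remark}

\section{Failure of the von Mises Condition}\label{s:neg}

The next theorem shows that \eqref{test} is the exact entropy test for \eqref{vm}.

\begin{theorem}\label{t:sharp}
Let $H:(0,1]\to[0,\infty)$ be non-increasing with $\int_0^1H(\eps)^{3/2}d\eps=\infty$. There is a continuous centred GP on a compact metric space such that $\sigma_*^2=1$, the contact set is a single point,
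\[
 \log N(\eps)\le H(\eps)+\log(c/\eps),\qquad0<\eps\le1,
\]
for some constant $c$, and $p\in C^\infty(0,\infty)$, but $a'(n)\to-\infty$ along the positive integers.
\end{theorem}

Thus a bound $\log N(\eps)=O(\eps^{-\alpha})$ guarantees the von Mises condition if and only if $\alpha<2/3$, whereas $\alpha<2$ already guarantees path continuity.

\begin{remark}\label{r:dom}
The hypotheses of \cite[Theorem~3.1]{DHN} restrict the increments only near the contact set, and they do not imply \eqref{vm}. At the end of Section~\ref{s:proofs} we give a counterexample on a compact subset of $\R$ whose only contact point is isolated, hence dominated in the sense of \cite{DHN}.
\end{remark}

Sharpness refers to entropy bounds. By Theorem~\ref{t:main}(ii), an individual process may satisfy \eqref{vm} without \eqref{test}. We do not prove that the exponent $k-1/2$ is optimal for $k\ge3$.

\section{Proofs}\label{s:proofs}

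\underline{Standing notation}: By scaling we assume $\sigma_*=1$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bPhi=1-\Phi$. Put
\[
 Y=X_{\mu_*},\qquad W=-Z_*/m,\qquad b=1-1/m\in[0,1),\qquad
 S_u=\max_{t\in\T}\bigl(W(t)-ub(t)\bigr).
\]
By \eqref{reg}, $\IX>u$ if and only if $Y>u+S_u$. On the support of $\mu_*$ we have $b=0$, and $\int W\,d\mu_*=0$. Hence $0\le S_u\le\|W\|_\infty$ for $u\ge0$. Consequently
\begin{equation}\label{q}
 p(u)=\E\,\bPhi(u+S_u),\qquad
 q(u):=\frac{p(u)}{\varphi(u)}=\E\int_{S_u}^\infty e^{-uv-v^2/2}\,dv.
\end{equation}
The functions $\log q$ and $\psi$ differ by a constant, so \eqref{concl} follows once we show
\begin{equation}\label{goal}
 \lim_{u\to\infty}q^{(i)}(u)/q(u)=0,\qquad1\le i\le k.
\end{equation}
Then \eqref{second} follows from $h=u-\psi'$ and $a'=-h'/h^2$. We shall use that $\Pp\{\|W\|_\infty\le\eps\}>0$ for all $\eps>0$, because the support of a centred Gaussian measure contains zero \cite[Theorem~3.6.1]{Bo}.

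\subsection{Proofs that do not use entropy}

\begin{proof}[Proof of Proposition~\ref{p:first}]
Define $G$ by $p=\bPhi(G)$. Ehrhard's inequality \cite{Eh} states that, for a Gaussian measure $\gamma$, the functional $\Phi^{-1}\circ\gamma$ is concave under Minkowski convex combinations of convex sets. Applied to the sets $\{x\in C(\T):\min x>u\}$, it shows that $G$ is convex. In particular $p$ is locally Lipschitz. For each $\eps>0$ and all large $u$,
\[
 \bPhi(u)\ge p(u)\ge\Pp\{\|W\|_\infty\le\eps\}\,\bPhi(u+\eps)\ge\bPhi(u+2\eps).
\]
So the convex function $G(u)-u$ is nonnegative for $u\ge0$ and tends to zero. Its right derivative therefore satisfies
\[
 0\le1-G'(u)\le\frac{G(u/2)-u/2}{u/2}=o(1/u).
\]
Since $\varphi(x)/\bPhi(x)=x+O(1/x)$, we get $h=G'\varphi(G)/\bPhi(G)=u+o(1)$, which gives \eqref{first}.
\end{proof}

As $(\log q)'=u-h$ almost everywhere, we have also proved that
\begin{equation}\label{flat}
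 \lim_{u\to\infty}q(u+x)/q(u)=1\quad\text{locally uniformly in }x\in\R.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main} under {\rm(ii)}]
The Gaussian space of $X$ contains a variable $V$ with $\Cov(X(t),V)=1$ for all $t$. Regression on $V$ gives $X=Y'+Z'$, where $Y'=V/\Var V$ is independent of the process $Z'$. If $\varphi_s$ is the density of $Y'$ and $s^2$ its variance, then
\[
 p(u)=\int_\R\varphi_s(u-v)\,\Pp\{\inf Z'>v\}\,dv,\qquad f(u)=\E\,\varphi_s(u-\inf Z')>0.
\]
Thus $p$ extends to an entire function with $|p(x+\mathrm iy)|\le e^{y^2/(2s^2)}p(x)$, and $q$ obeys the same inequality. By \eqref{flat} and Vitali's theorem, $q(u+\cdot)/q(u)\to1$ locally uniformly on $\mathbb C$. This yields \eqref{goal} for every $k$.
\end{proof}

\subsection{Proof of the entropy criterion}

Assume (i) and write $\Delta_\tau g(u)=g(u+\tau)-g(u)$. The main estimate is the following.

\begin{proposition}\label{p:diff}
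For each $u_0>0$ there is a non-decreasing function $\varrho$ such that
$\int_0^1\varrho(\tau)\tau^{-k-1}d\tau<\infty$ and
\[
 |\Delta_\tau^{k+1}q(u)|\le\varrho(\tau)\max_{[u,u+1]}q,\qquad u\ge u_0,\quad0<\tau\le\frac1{k+1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} under {\rm(i)}]
By \eqref{flat}, $\max_{[u,u+3]}q/q(u)$ is bounded for $u\ge u_0$. Hence Lemma~\ref{l:marchaud} applies to $g_u(x)=q(u+x)/q(u)-1$, $x\in[0,2]$, with a fixed multiple of $\varrho$. As $u_0>0$ is arbitrary, $q\in C^k(0,\infty)$. Moreover $\|g_u\|_\infty\to0$ by \eqref{flat}. Letting first $u\to\infty$ and then $t\downarrow0$ in \eqref{march} proves \eqref{goal}.
\end{proof}

To prove Proposition~\ref{p:diff} we write $q((1+\eta)u)$ as a weighted volume of a Minkowski sum $C+\eta C$. We then replace the second summand by a polytope with $e^{O(\Lambda)}$ vertices of norm $O(\sqrt\Lambda)$. The new volume is holomorphic in $\eta$ and is controlled on a disc of radius $1/\Lambda$. The error made is governed by the modulus of continuity of $W$. Until the end of this subsection, $c$ denotes constants that depend only on $X$, $k$ and $u_0$.

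\medskip
\noindent\textit{Step 1: Entropy numbers and reduction to finite sets.}
Add to $\T$ a point $*$ with $W(*)=b(*)=0$. This does not change $S_u$. Let $d_W$ be the canonical metric of $W$. Let $\delta(s)$ be the infimum of those $\delta$ for which $\T\cup\{*\}$ is covered by at most $e^s$ sets of $d_W$-diameter at most $\delta$. On $\T$ we have $d_W\le cd$, because $d(s,t)^2=(m(s)-m(t))^2+\Var(Z_*(s)-Z_*(t))$ and $m\ge1$. So (i) and Fubini's theorem give $\int_0^\infty s^{k-3/2}\delta(s)\,ds<\infty$. Define
\[
 \omega(s)=\int_0^\infty\min(\delta(s),\delta(v))\frac{dv}{\sqrt v},\qquad
 \varpi(s)=e^{-s/4}+\sum_{i\ge1}e^{-i/4}\omega(s/i).
\]
Both functions are bounded and non-increasing, and $\omega(s)\ge2\sqrt s\,\delta(s)$. Since $k\ge2$, Fubini's theorem gives $\int_0^\infty s^{k-2}\omega(s)\,ds<\infty$, and therefore
\begin{equation}\label{varpi}
 \int_0^\infty s^{k-2}\varpi(s)\,ds<\infty.
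\end{equation}
Dudley's bound \cite[Corollary~2.2.8]{VW} estimates the expected maximal increment over distances at most $\delta$ by a universal multiple of $\int_0^\delta(\log N_W(\eps))^{1/2}d\eps$, where $N_W$ is the covering number for $d_W$. In our notation it reads
\begin{equation}\label{dudley}
 \E\sup_{d_W(t,t')\le\delta(s)}|W(t)-W(t')|\le c_*\omega(s).
\end{equation}

By \eqref{q}, $q(u)\ge\Pp\{\|W\|_\infty\le1\}e^{-2u-2}$. Fix $c_0\ge\max(10,16/u_0)$ such that $q(u)\ge e^{-c_0u}$ for all $u\ge u_0$.

Restricting the maximum in $S_u$ to a finite set $T\ni*$ turns \eqref{q} into a continuous function $q_T\ge q$. Along an increasing sequence of such sets with dense union, $q_T\downarrow q$ locally uniformly by Dini's theorem. It is therefore enough to prove the proposition for $q_T$, with $\varrho$ independent of $T$. We fix $T$ and $u\ge u_0$, write $q$ for $q_T$, and set
\[
 Q=\max_{[u,u+1]}q,\qquad\Lambda_l=2^lc_0u,\quad l\ge0.
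\]
Then $\Lambda_l\ge\max(16,10u)$ and $Q\ge e^{-\Lambda_0}$.

Represent $W(t)=\langle\xi,w_t\rangle$, $t\in T$, with $\xi$ standard Gaussian in $\R^n$. Points of $\R^{n+1}$ are written $\bx=(x,x_0)$. Let
\[
 \ell_t(x)=\langle x,w_t\rangle-ub(t),\qquad S(x)=\max_{t\in T}\ell_t(x)\ge0,\qquad C=\{\bx:x_0\ge S(x)\},
\]
and note that $S(0)=0$. For complex $\zeta$ and $\bx\in\mathbb C^{n+1}$ put
\[
 \rho_\zeta(\bx)=(2\pi)^{-n/2}\exp\Bigl(-\frac12\sum_{i=0}^nx_i^2-(1+\zeta)ux_0\Bigr).
\]
The epigraph of $\max_t(\langle x,w_t\rangle-(1+\eta)ub(t))$ is $(1+\eta)C$. Hence
\[
 q((1+\eta)u)=\int_{(1+\eta)C}\rho_\eta(\bz)\,d\bz,\qquad\eta\ge0.
\]

\medskip
\noindent\textit{Step 2: The polytopes.}
Let $\Lambda$ be one of the numbers $\Lambda_l$. For each integer $1\le i\le\Lambda$ choose a partition $\mathcal P_i$ of $T$ into at most $e^{\Lambda/i}$ classes of $d_W$-diameter at most $\delta_i:=\delta(\Lambda/i)$. In each class choose a \emph{representative} at which $b$ is smallest. Put
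\begin{equation}\label{theta}
 \theta_i=c_*\omega(\Lambda/i)+4\delta_i\sqrt\Lambda\le c\sqrt i\,\omega(\Lambda/i).
\end{equation}
For an $i$-tuple $J$ of representatives of $\mathcal P_i$, repetitions allowed, consider the closed convex set
\[
 D_J=\{x\in\R^n:\ S(x)\le3\Lambda/u,\ \ S(x)-\ell_t(x)\le\theta_i\text{ for all }t\in J\}.
\]
Altogether there are at most $\Lambda e^\Lambda$ tuples. If $D_J$ meets the ball $\{|x|\le4\sqrt\Lambda\}$, pick a point $y_J$ in the intersection. Otherwise call $J$ \emph{remote}.

Let $\mathcal Y_l$ consist of $0$ and all points picked for $\Lambda_0,\dots,\Lambda_l$, and define
\[
 K_l=\conv\{(y,S(y)):y\in\mathcal Y_l\},\qquad A_l(\eta)=\int_{C+\eta K_l}\rho_\eta(\bz)\,d\bz.
\]
Then $0\in K_0\subset K_1\subset\dots\subset C$, so that $C\subset C+\eta K_l\subset(1+\eta)C$. In particular $A_l(\eta)\le q((1+\eta)u)$, and $A_l$ is right-continuous at zero. The polytope $K_l$ has at most $e^{2\Lambda_l}$ vertices. Since $S(y)\le c|y|$, its points satisfy
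\begin{equation}\label{K}
 |y|\le4\sqrt{\Lambda_l},\qquad|\by|^2\le c\Lambda_l,\qquad0\le uy_0\le3\Lambda_l.
\end{equation}

\begin{lemma}\label{l:scale}
Let $\Lambda=\Lambda_l$, and let $(\Omega,\mu,j)$ be given by Lemma~\ref{l:mixed} for $C$, $K_l$ and any $g_1,g_2$. For every Borel set $\Omega'\subset\Omega$, every $0<\eta\le2/\Lambda$ and every complex $\zeta$ with $|\zeta|\le\eta$,
\[
 \int_{\Omega'}\eta^j|\rho_\zeta(\bx+\zeta\by)|\,d\mu
 \le c\int_{\Omega'}\eta^j\rho_\eta(\bx+\eta\by)\,d\mu+ce^{-\Lambda}Q.
\]
\end{lemma}

\begin{proof}
Put $\bz=\bx+\eta\by$ and $\eps=\zeta-\eta$. Then $z_0\ge0$, $|\eps|\le4/\Lambda$, and
\[
 \frac{\rho_\zeta(\bx+\zeta\by)}{\rho_\eta(\bz)}
 =\exp\Bigl(-\eps\langle\bz,\by\rangle-\frac{\eps^2}2|\by|^2-\eps uz_0-(1+\zeta)\eps uy_0\Bigr).
\]
By \eqref{K}, this has modulus at most $ce^{4\Gamma(\bz)/\Lambda}$, where $\Gamma(\bz)=uz_0+\max_{\by'\in K_l}|\langle\bz,\by'\rangle|$. Summing Gaussian exponential moments over the vertices of $K_l$ gives
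\[
 \int_{\{z_0\ge0\}}e^{\Gamma/2}\rho_\eta\,d\bz\le e^{c_1\Lambda}
\]
for a constant $c_1$. On $\{\Gamma\le4(c_1+2)\Lambda\}$ the ratio is bounded by a constant. On the complement, $\Lambda\ge16$ gives $e^{4\Gamma/\Lambda}\le e^{\Gamma/2}e^{-(c_1+2)\Lambda}$. By \eqref{steiner}, the complement contributes at most $ce^{-2\Lambda}\le ce^{-\Lambda}Q$.
\end{proof}

\medskip
\noindent\textit{Step 3: The approximation error.}

\begin{lemma}\label{l:approx}
For $l\ge0$ and $0\le\eta\le1/\Lambda_l$,
\[
 0\le q((1+\eta)u)-A_l(\eta)\le c\,2^{-l}\varpi(\Lambda_l)\,Q.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ and write $\Lambda=\Lambda_l$, $K=K_l$. The sets $C+\eta K$ and $(1+\eta)C$ are the epigraphs of
\[
 S^K(z)=\min_{\by\in K}\bigl(S(z-\eta y)+\eta y_0\bigr),\qquad
 S^C(z)=\max_{t\in T}\bigl(\ell_t(z)-\eta ub(t)\bigr).
\]
We estimate the gap $r(z)=S^K(z)-S^C(z)\ge0$.

Apply Lemma~\ref{l:mixed} with $g_1(\bx)=S(x)-x_0$ and $g_2=0$. For $i\ge1$, let $U_i$ be the set of $\bz\in C+\eta K$ whose optimal pair has $j=i-1$. Lemma~\ref{l:scale}, with $(2\eta,\eta)$ in place of $(\eta,\zeta)$, yields
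\begin{equation}\label{Ui}
 \int_{U_i}\rho_\eta\,d\bz\le2^{1-i}\int_\Omega(2\eta)^j\rho_\eta(\bx+\eta\by)\,d\mu
 \le c2^{-i}\bigl(A_l(2\eta)+Q\bigr)\le c2^{-i}Q.
\end{equation}

For almost every $\bz\in U_i$ we argue as follows. Let $(\bx,\by)$ be its optimal pair. Since $C=\{g_1\le0\}$, the point $\by$ attains the minimum that defines $S^K(z)$. The first-order condition provides $w\in\partial S(x)$ with
\begin{equation}\label{foc}
 y_0-\langle w,y\rangle\le S(y')-\langle w,y'\rangle,\qquad y'\in\mathcal Y_l.
\end{equation}
The set $\partial S(x)=\conv\{w_t:\ell_t(x)=S(x)\}$ has dimension at most $i-1$. By Carath\'eodory's theorem, $w$ is a convex combination $\sum_{\nu=1}^i\lambda_\nu w_{t_\nu}$ with $\ell_{t_\nu}(x)=S(x)$ for all $\nu$. Averaging over the $t_\nu$ gives
\[
 S^C(z)\ge S(x)+\eta\sum_\nu\lambda_\nu\ell_{t_\nu}(y),
\]
whereas $S^K(z)=S(x)+\eta y_0$. Together with \eqref{foc}, this shows that
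\begin{equation}\label{gap}
 r(z)\le\eta\sum_\nu\lambda_\nu\bigl(S(y')-\ell_{t_\nu}(y')\bigr),\qquad y'\in\mathcal Y_l.
\end{equation}
The choice $y'=0$ gives the crude bound $r\le\eta u\le1$.

We improve this bound outside an exceptional set. Let $O_i(x)$ be the maximum of $\langle x,w_t-w_{t'}\rangle$ over pairs $t,t'$ in the same class of $\mathcal P_i$. This function is $\delta_i$-Lipschitz, and $\E O_i(\xi)\le c_*\omega(\Lambda/i)$ by \eqref{dudley}. Let $\mathcal B$ be the set of $\bz\in C+\eta K$ for which at least one of the following holds:
\begin{itemize}
\item $z_0>3\Lambda/u$;
\item $O_i(z)>\theta_i-\delta_i\sqrt\Lambda$ for some $i\le\Lambda$;
\item $z$ is within distance $\sqrt\Lambda$ of $D_J$ for some remote $J$.
\end{itemize}
For each $i$, the second event has Gaussian measure at most $e^{-9\Lambda/2}$ by Gaussian concentration. For each $J$, the third event is contained in a half-space at distance $3\sqrt\Lambda$ from the origin, so it obeys the same bound. Hence
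\begin{equation}\label{bad}
 \int_{\mathcal B}\rho_\eta\,d\bz\le ce^{-3\Lambda}.
\end{equation}

Now let $i\le\Lambda$ and $\bz\in U_i\setminus\mathcal B$. By \eqref{K}, $|z-x|\le4/\sqrt\Lambda\le\sqrt\Lambda$. Therefore $O_i(x)\le\theta_i$. Also $S(x)\le x_0\le z_0\le3\Lambda/u$. Let $\hat t_\nu$ be the representative of $t_\nu$ in $\mathcal P_i$ and $J=(\hat t_1,\dots,\hat t_i)$. In the relation
\[
 \bigl(S(x)-\ell_{\hat t_\nu}(x)\bigr)+u\bigl(b(t_\nu)-b(\hat t_\nu)\bigr)
 =\langle x,w_{t_\nu}-w_{\hat t_\nu}\rangle\le\theta_i
\]
both terms on the left are nonnegative, so each is at most $\theta_i$. Thus $x\in D_J$, and $J$ is not remote because $\bz\notin\mathcal B$. Moreover,
\[
 S(y_J)-\ell_{t_\nu}(y_J)\le\theta_i+\delta_i|y_J|+u\bigl(b(t_\nu)-b(\hat t_\nu)\bigr)\le3\theta_i.
\]
Taking $y'=y_J$ in \eqref{gap} gives
\begin{equation}\label{good}
 r\le3\eta\theta_i\qquad\text{a.e. on }U_i\setminus\mathcal B,\quad i\le\Lambda.
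\end{equation}

It remains to integrate. We have $\rho_\eta(z,z_0-r)\le e^{(2u+z_0)r}\rho_\eta(\bz)$. Using $r\le1$ and $u\ge u_0$, we obtain
\begin{equation}\label{int}
 q((1+\eta)u)-A_l(\eta)=\int_{C+\eta K}\bigl(\rho_\eta(z,z_0-r)-\rho_\eta(\bz)\bigr)d\bz
 \le c\int_{C+\eta K}ur\,e^{2ur}e^{2z_0}\rho_\eta\,d\bz.
\end{equation}
Splitting at $z_0=c_0$ shows that
\[
 \int_{C+\eta K}e^{4z_0}\rho_\eta\,d\bz\le e^{4c_0}Q+ce^{-c_0u}\le cQ.
\]
By the Cauchy--Schwarz inequality, \eqref{Ui}, \eqref{bad} and $Q\ge e^{-\Lambda}$, the measure $e^{2z_0}\rho_\eta\,d\bz$ gives mass at most $c2^{-i/2}Q$ to $U_i$ and at most $ce^{-\Lambda}Q$ to $\mathcal B$.

On $\mathcal B\cup\bigcup_{i>\Lambda}U_i$ we use the crude bound $ur\le u^2/\Lambda\le\Lambda/100$. This part of \eqref{int} is at most
\[
 c\,\frac u\Lambda\,\Lambda e^{\Lambda/50}e^{-\Lambda/3}Q\le c\,\frac u\Lambda\,e^{-\Lambda/4}Q.
\]
On the rest we use \eqref{good} and \eqref{theta}. As $\omega$ is bounded, this part is at most
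\[
 c\,\frac u\Lambda\sum_{i\le\Lambda}\sqrt i\,e^{c\sqrt i}\,2^{-i/2}\omega(\Lambda/i)\,Q
 \le c\,\frac u\Lambda\sum_{i\ge1}e^{-i/4}\omega(\Lambda/i)\,Q.
\]
Since $u/\Lambda=2^{-l}/c_0$, the lemma follows.
\end{proof}

\medskip
\noindent\textit{Step 4: Holomorphic extension and summation.}
Put $B_0=A_0$ and $\varpi_0=1$. For $l\ge1$ put $B_l=A_l-A_{l-1}$ and $\varpi_l=\varpi(2^{l-1})\ge\varpi(\Lambda_{l-1})$. By \eqref{varpi},
\begin{equation}\label{sum}
 \sum_{l\ge0}2^{l(k-1)}\varpi_l<\infty.
\end{equation}
We claim that $B_l$ extends to an entire function with
\begin{equation}\label{disc}
 |B_l(\zeta)|\le c\,2^{-l}\varpi_lQ,\qquad|\zeta|\le1/\Lambda_l.
\end{equation}

For $l\ge1$, apply Lemma~\ref{l:mixed} to $C$ and $K_l$, with $g_1=0$ and with $g_2$ equal to the $\ell^\infty$-distance to $K_{l-1}$. A point of $C+\eta K_l$ belongs to $C+\eta K_{l-1}$ exactly when its optimal pair has $\by\in K_{l-1}$. The set $\Omega'=\{(\bx,\by)\in\Omega:\by\notin K_{l-1}\}$ does not depend on $\eta$, and
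\[
 B_l(\eta)=\int_{\Omega'}\eta^j\rho_\eta(\bx+\eta\by)\,d\mu,\qquad\eta>0.
\]
The right side is entire in $\eta$, because $\by$ is bounded and the integrand has Gaussian decay in $\bx$. For $|\zeta|\le1/\Lambda_l$, Lemma~\ref{l:scale} gives
\[
 |B_l(\zeta)|\le cB_l(1/\Lambda_l)+ce^{-\Lambda_l}Q.
\]
Since $B_l(\eta)\le q((1+\eta)u)-A_{l-1}(\eta)$, Lemma~\ref{l:approx} proves \eqref{disc}. For $l=0$, take $g_1=g_2=0$ and $\Omega'=\Omega$, and use $A_0(1/\Lambda_0)\le Q$.

\begin{proof}[Proof of Proposition~\ref{p:diff}]
Put $\eta=\tau/u$, so that $\eta\Lambda_l=c_02^l\tau$. We show that the assertion holds with
\[
 \varrho(\tau)=c\sum_{l\ge0}2^{-l}\varpi_l\min(1,2^l\tau)^{k+1}.
\]
If $2(k+1)c_0\tau>1$, this follows from the trivial bound $2^{k+1}Q$. Otherwise let $L\ge0$ be the largest integer with $2(k+1)c_02^L\tau\le1$. By Lemma~\ref{l:approx},
\[
 \Bigl|q((1+\eta')u)-\sum_{l=0}^LB_l(\eta')\Bigr|\le c2^{-L}\varpi_{L+1}Q,\qquad0\le\eta'\le(k+1)\eta.
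\]
By \eqref{disc} and Cauchy's estimates, $|\Delta_\eta^{k+1}B_l(0)|\le c(2^l\tau)^{k+1}2^{-l}\varpi_lQ$ for $l\le L$. Since $2^{L+1}\tau$ is bounded below, these bounds add up to at most $\varrho(\tau)Q$. Finally,
\[
 \int_0^1\min(1,2^l\tau)^{k+1}\tau^{-k-1}\,d\tau\le2\cdot2^{lk},
\]
so $\int_0^1\varrho(\tau)\tau^{-k-1}d\tau<\infty$ by \eqref{sum}.
\end{proof}

\subsection{Proofs for the counterexamples}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\textit{Construction.} For $l\ge3$ put $L_l=\min(H(2^{3-l})/8,\,2^{2l/3})$. This sequence is non-decreasing, and $\sum_l2^{-l}L_l^{3/2}=\infty$. For each interval $[2^r,2^{r+1})$, $r\ge0$, keep only the first $l$, if any, for which $L_l$ lies in it. Call the resulting set $I$. The series still diverges over $I$, and
\[
 \sum_{l'\in I,\ l'\le l}L_{l'}\le3L_l,\qquad l\in I.
\]
For $l\in I$ let $N_l=\lceil e^{L_l}\rceil\ge3$, and define $\alpha_l>0$ by $\bPhi(\alpha_l)=1/N_l$. Then $\alpha_l\asymp\sqrt{L_l}$. After deleting finitely many indices, we have
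\[
 \sum_{l\in I}2^{-l}\alpha_l\le\frac12,\qquad\sum_{l\in I}2^{-l}\alpha_l^3=\infty.
\]
Let $Y$ and $\xi_{l,i}$, $1\le i\le N_l$, be independent standard normal variables, and let $\xi_{l,0}=0$. Put
\[
 M_l=\max_{1\le i\le N_l}\xi_{l,i},\qquad F_l=\Phi^{N_l},\qquad V=\sum_{l\in I}2^{-l}(M_l)_+.
\]
Note that $\sum_{l\in I}2^{-l}\,\E\max_i|\xi_{l,i}|<\infty$.

Split $I$ into consecutive finite blocks $I_1,I_2,\dots$. The sums $R_n=\sum_{l\in I_n}2^{-l}\alpha_l^3$ can be made as large as we wish, and they will be fixed below. The variable $V$ does not depend on this choice. For $l\in I_n$ put $\beta_l=2^{-l}\alpha_l/n$. On the compact metrisable space $\T=\prod_{l\in I}\{0,\dots,N_l\}$ define
\[
 W(t)=\sum_{l\in I}2^{-l}\xi_{l,t_l},\qquad b(t)=\sum_{l\in I}\beta_l\mathbf 1\{t_l\ne0\}\le\frac12,\qquad
 X(t)=\frac{Y-W(t)}{1-b(t)}.
\]
The series converge uniformly, so $X$ has continuous paths. We have $X(0)=Y$, and $\Cov(X(t),Y)=1/(1-b(t))>1$ for $t\ne0$. Thus the point mass at $0$ is optimal, $\sigma_*=1$ and $E=\{0\}$. Formula \eqref{q} holds with
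\[
 S_u=\sum_{l\in I}(2^{-l}M_l-u\beta_l)_+\le V,\qquad u\ge0.
\]

\textit{Entropy.} We have $d(s,t)\le2d_W(s,t)+c|b(s)-b(t)|$. Two points that agree in all coordinates $l$ with $2^{-l}\ge\eps/8$ are at $d_W$-distance at most $\eps/4$. For such $l$ we have $L_l\le H(\eps)/8$ and $\log(N_l+1)\le2L_l$. Hence these coordinates take at most $e^{H(\eps)}$ joint values. Dividing each class into at most $c/\eps$ parts according to the value of $b$ gives the stated bound on $N(\eps)$.

\textit{Smoothness.} Let $\chi_l(\theta,u)=\E\exp(-\mathrm i\theta(2^{-l}M_l-u\beta_l)_+)$. For $l\in I_n$,
\[
 \partial_u\chi_l=\mathrm i\theta\beta_l\bigl(\chi_l-F_l(u\alpha_l/n)\bigr).
\]
Restrict $u$ to an interval $(0,U)$. All but finitely many $l$ belong to blocks with $n\ge2U$. For these, the $r$th derivative of $u\mapsto F_l(u\alpha_l/n)$ is at most $c_r(\alpha_lN_l)^r\Phi(\alpha_l/2)^{N_l-r}$ in modulus. This is bounded in $l$, because $\bPhi(\alpha_l/2)\ge cN_l^{-1/2}$. By induction,
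\[
 |\partial_u^r\chi_l|\le c_{r,U}\,\beta_l|\theta|(1+|\theta|)^{r-1},\qquad r\ge1.
\]
Since $|\chi_l|\le1$ and $\sum\beta_l<\infty$, Leibniz' rule shows that $\chi=\prod_l\chi_l$ is smooth in $u$, with derivatives of order $r\ge1$ bounded by a constant times $|\theta|(1+|\theta|)^{r-1}$. The inversion formula
\[
 p(u)=\Pp\{Y-S_u>u\}=\frac12+\frac1\pi\int_0^\infty e^{-\theta^2/2}\operatorname{Im}\bigl(e^{-\mathrm i\theta u}\chi(\theta,u)\bigr)\frac{d\theta}\theta
\]
now gives $p\in C^\infty(0,\infty)$.

\textit{Failure of \eqref{vm}.} The function $u\mapsto u+S_u$ has slopes in $[1/2,1]$, so $0<f\le1$. For $0<\tau<1$,
\[
 S_{n+\tau}+S_{n-\tau}-2S_n=\sum_{l\in I}G_l,\qquad G_l:=\bigl(\beta_l\tau-|2^{-l}M_l-n\beta_l|\bigr)_+.
\]
Taylor's formula and $|\varphi'|\le1$ give
\begin{equation}\label{taylor}
 p(n+\tau)+p(n-\tau)-2p(n)\le\tau^2-\sum_{l\in I_n}\E\{\varphi(n+S_n)G_l\}.
\end{equation}
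If $G_l>0$, then $S_n\le\tau+V-2^{-l}(M_l)_+$, and this upper bound is independent of $M_l$. Hence
\[
 \E\{\varphi(n+S_n)G_l\}\ge\E\varphi(n+\tau+V)\,\E G_l.
\]
For $l\in I_n$,
\[
 \lim_{\tau\downarrow0}\frac{\E G_l}{\tau^2}=2^l\beta_l^2F_l'(\alpha_l),\qquad
 F_l'(\alpha_l)=N_l\varphi(\alpha_l)\Bigl(1-\frac1{N_l}\Bigr)^{N_l-1}\ge\frac{\alpha_l}e,
\]
where we used $\varphi(\alpha)\ge\alpha\bPhi(\alpha)$. Therefore
\[
 p''(n)\le1-\frac{\E\varphi(n+V)}{e\,n^2}\,R_n.
\]
Choose the blocks so that the right side is at most $-n/\E\,\bPhi(n+V)$. Since $p(n)\ge\E\,\bPhi(n+V)$, we conclude that
\[
 a'(n)=-1+\frac{p(n)p''(n)}{f(n)^2}\le-n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Remark~\ref{r:dom}]
Identify the index set above with a Cantor subset of $[0,1]$. Add the point $2$, with $X(2)=(Y+Y')/4$ for a further independent standard normal $Y'$. Then $\Var X(2)=1/8$, while $\Cov(X(t),X(2))\ge1/4$ for $t\ne2$. So $2$ is the only contact point, and it is isolated. The new tail is
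\[
 p(u)=\E\,\Psi(u+S_u,u),\qquad\Psi(y,u)=\Pp\{Y>y,\ Y+Y'>4u\},
\]
with $S_u$ as before. The function $\Psi$ has bounded first and second derivatives, and $-\partial_y\Psi(y,u)\ge\varphi(y)\bPhi(3u)$ for $y\ge u$. Hence \eqref{taylor} remains true with $\tau^2$ replaced by $c\tau^2$ and with the sum multiplied by $\bPhi(3n)$. Also $f\le c$ and $p(n)\ge\E\,\Psi(n+V,n)$, whatever the blocks. If the $R_n$ are chosen large enough, then for each $n$ either $a'(n)$ does not exist or $a'(n)\le-n$.
\end{proof}

\appendix
\section{Auxiliary Results}

The first lemma is a form of the mixed subdivision of a Minkowski sum; see Betke \cite{Be} and Huber and Sturmfels \cite{HS}. We include a proof of the version used above.

Let $C\subset\R^{n+1}$ be a convex polyhedron and $K\subset\R^{n+1}$ a convex polytope. Let $g_1$ and $g_2$ each be a maximum of finitely many affine functions. For $\eta>0$ and $\bz\in C+\eta K$, the \emph{optimal pair} of $\bz$ is the pair $(\bx,\by)\in C\times K$ with $\bx+\eta\by=\bz$ that minimises
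\[
 \bigl(g_1(\bx),g_2(\by),y_0,\dots,y_n\bigr)
\]
in the lexicographic order. It exists by compactness, and it is unique.

\begin{lemma}\label{l:mixed}
The set $\Omega$ of optimal pairs does not depend on $\eta$. There are a measure $\mu$ on $\Omega$ and a function $j:\Omega\to\{0,\dots,n+1\}$ such that, for all $\eta>0$ and all Borel $\phi\ge0$,
\begin{equation}\label{steiner}
 \int_{C+\eta K}\phi(\bz)\,d\bz=\int_\Omega\eta^j\phi(\bx+\eta\by)\,d\mu.
\end{equation}
The measure $\mu$ is a finite sum of multiples of Lebesgue measures on convex subsets of affine subspaces, and $\dim\partial g_1(\bx)\le j$ holds $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
The competitors of $(\bx,\by)$ have the form $(\bx-\eta\bm v,\by+\bm v)$. By convexity, $(\bx,\by)$ fails to be optimal exactly when there is a vector $\bm v$ with the following two properties. First, $\bx-\eps\bm v\in C$ and $\by+\eps\bm v\in K$ for small $\eps>0$. Second, the vector of directional derivatives
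\[
 \bigl(\eta\,g_1'(\bx;-\bm v),\ g_2'(\by;\bm v),\ v_0,\dots,v_n\bigr)
\]
is lexicographically negative. Neither property depends on $\eta$.

Divide $C$ into finitely many relatively open convex cells, according to which defining inequalities are tight and which affine pieces of $g_1$ are active. Divide $K$ in the same way, using $g_2$. The criterion above depends only on the cells containing $\bx$ and $\by$. So $\Omega$ is a finite disjoint union of products $F\times G$ of cells.

The map $(\bx,\by)\mapsto\bx+\eta\by$ is a bijection from $\Omega$ onto $C+\eta K$, and it is affine on each product. Products with $\dim F+\dim G<n+1$ have null image. On the others the Jacobian is $\eta^{\dim G}\kappa_{F,G}$ for a constant $\kappa_{F,G}>0$. Let $j=\dim G$, and on each of the latter products let $\mu$ be $\kappa_{F,G}$ times Lebesgue measure. This gives \eqref{steiner}. For these products, $g_1$ is affine on the relatively open set $F$ of codimension $j$, which implies $\dim\partial g_1\le j$ on $F$.
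\end{proof}

The second lemma is a standard inverse theorem of Marchaud type; compare \cite[Chapter~6]{DL}.

\begin{lemma}\label{l:marchaud}
Let $\varrho$ be non-decreasing with $\int_0^1\varrho(\tau)\tau^{-k-1}d\tau<\infty$. Let $g\in C[0,2]$ satisfy $|\Delta_\tau^{k+1}g(x)|\le\varrho(\tau)$ whenever $0<\tau\le1/(k+1)$ and $0\le x\le2-(k+1)\tau$. Then $g\in C^k[0,1]$, and for $1\le i\le k$ and $0<t\le1/(3k+3)$,
\begin{equation}\label{march}
 \max_{[0,1]}|g^{(i)}|\le c_kt^{-i}\|g\|_\infty+c_k\int_0^{2t}\varrho(\tau)\tau^{-k-1}\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth probability density $\kappa$ with compact support in $(0,1)$, and put
\[
 P_sg(x)=\sum_{\nu=1}^{k+1}(-1)^{\nu+1}\binom{k+1}\nu\int_0^1g(x+\nu sv)\kappa(v)\,dv.
\]
These are commuting convolution operators. They satisfy $|g-P_sg|\le\varrho(s)$ and $|(P_sg)^{(i)}(x)|\le c_ks^{-i}\max_{[x,x+(k+1)s]}|g|$. The identity
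\[
 P_s-P_{2s}=P_s(I-P_{2s})-P_{2s}(I-P_s)
\]
then gives $|(P_sg-P_{2s}g)^{(i)}|\le c_ks^{-i}\varrho(2s)$ on $[0,1]$ for $s\le t/2$. Hence the series
\[
 g=P_tg+\sum_{r\ge1}(P_{2^{-r}t}-P_{2^{1-r}t})g
\]
converges in $C^k[0,1]$, and summing the bounds gives \eqref{march}.
\end{proof}

\end{document}
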